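\documentclass[12pt]{article}
\usepackage{amsmath}
\title{On the Mixing of Current Correlators in Order $T^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It is shown that in the chiral limit the thermal correlators of hadronic
currents at Euclidean momenta are fixed through order $T^6$ by the vacuum
correlators, the forward one-pion amplitudes and the quark condensate. All
many-pion terms are accounted for by a power of the condensate, whose exponent
is a ratio of Casimir invariants ($8/3$ for the difference of vector and axial
correlators with two flavours). An explicit term violating this law is found in
order $T^8$.
\end{abstract}

In a gas of massless pions the correlators of isovector vector and axial
currents,
\begin{equation}
C^J_{\mu\nu}(q,T)=i\int d^4x\,e^{iqx}\,
\langle {\rm T}\{J^3_\mu(x)J^3_\nu(0)\}\rangle_T ,\qquad J=V,A,
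\label{def}
\end{equation}
mix with each other. Dey, Eletsky and Ioffe \cite{DEI,EI93} found by current
algebra that for $Q^2=-q^2\gg T^2$
\begin{equation}
C^{V,A}_{\mu\nu}(q,T)=(1-\varepsilon)\,C^{V,A}_{\mu\nu}(q,0)
+\varepsilon\,C^{A,V}_{\mu\nu}(q,0)+O(T^4),\qquad
\varepsilon=\frac{T^2}{6F_\pi^2}.
\label{dei}
\end{equation}
Here $F_\pi$ is the pion decay constant in the chiral limit. Mallik
\cite{Mallik} obtained additional $T^2$ terms from degenerate intermediate
states, and Ioffe \cite{Ioffe} pointed out that they are confined to a narrow
interval of $q^2$ around the pole.

The next order was calculated by Eletsky and Ioffe \cite{EI95}. In order $T^4$
the parameter $\varepsilon$ becomes $\varepsilon-\varepsilon^2/2$, and the
momentum dependence of the one-pion amplitude gives a term which is not Lorentz
invariant. Terms linear in the pion density have also been studied with higher
spin operators \cite{HKL} and with massive pions \cite{SYZ}. In that
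approximation the mixing is known to be proportional to the change of the quark
condensate (see, e.g., \cite{CDE}). Order $T^6$ involves states of up to three
interacting pions. It is known for the condensate \cite{GL}, but, to my
knowledge, not for the correlators.

The purpose of this note is to find the correlators in this order. Let $X$ be
a local operator, or a Fourier transformed product of two currents as in
(\ref{def}). The momentum $q\ne0$ is Euclidean ($q_0$ is imaginary) and is kept
fixed as $T\to0$. Define
\begin{equation}
\xi=\frac{\langle\bar qq\rangle_T}{\langle\bar qq\rangle_0},\qquad
M_X(k)=\sum_a\langle\pi^a(k)|X|\pi^a(k)\rangle_{\rm conn},
\end{equation}
\begin{equation}
\Delta_X=\int d\Gamma\,[M_X(k)-M_X(0)],\qquad
d\Gamma=\frac{d^3k}{(2\pi)^3\,2k_0}\,\frac1{e^{k_0/T}-1}.
\label{Delta}
\end{equation}
For the products in (\ref{def}) denote $\Delta_X$ by $\Delta^J_{\mu\nu}$. The
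result, valid for all Lorentz components, is
\begin{align}
C^V(q,T)&=(1-\hat\varepsilon)\,[C^V(q,0)+\Delta^V]
+\hat\varepsilon\,[C^A(q,0)+\Delta^A]+O(T^8),\label{V}\\
C^A(q,T)&=(1-\hat\varepsilon)\,[C^A(q,0)+\Delta^A]
+\hat\varepsilon\,[C^V(q,0)+\Delta^V]+O(T^8),\label{A}
\end{align}
\begin{equation}
1-2\hat\varepsilon=\xi^{8/3}.\label{eps}
\end{equation}
The symbol $O$ allows for powers of logarithms everywhere below. The three-loop
condensate of Gerber and Leutwyler \cite{GL} is
\begin{equation}
\xi=1-\frac34\,\varepsilon-\frac3{32}\,\varepsilon^2
-\frac34\,\varepsilon^3\ln\frac{\Lambda_q}{T}+O(T^8),\qquad
\Lambda_q=470\pm110~{\rm MeV},
\label{GL}
\end{equation}
so that (\ref{eps}) gives
\begin{equation}
\hat\varepsilon=\varepsilon-\frac12\,\varepsilon^2
+\varepsilon^3\Bigl(\ln\frac{\Lambda_q}{T}-\frac5{96}\Bigr)+O(T^8).
\label{eps3}
\end{equation}
The first two terms agree with \cite{DEI,EI95}. The third contains no new
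constant. For $F_\pi=88$~MeV and $T=100$~MeV the three terms are $0.215$,
$-0.023$ and $0.015$.

These formulae are a special case of a general law. Take $N\ge2$ massless
flavours, with $SU(N)_L\times SU(N)_R$ spontaneously broken to $SU(N)_V$, and
decompose $X$ into irreducible chiral multiplets. Only flavour singlet
components contribute to $\langle X\rangle_T$ and $M_X$. They occur only in the
multiplets $(r,\bar r)$, once in each. Let $t^a$ be the generators of $SU(N)$
in the representation $r$ and let $t^at^a=c_r$. For the fundamental
representation $c_F=(N^2-1)/2N$. I shall show that for the singlet component of
$(r,\bar r)$
\begin{equation}
\boxed{\;\langle X\rangle_T=\xi^{\,c_r/c_F}\,
\bigl[\langle X\rangle_0+\Delta_X\bigr]+O(T^8).\;}
\label{main}
\end{equation}
The flavour sum $V^aV^a+A^aA^a$ is a chiral singlet, with $c_r=0$. The
difference $V^aV^a-A^aA^a$ is a product of left and right currents, so that $r$
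is adjoint and $c_r=N$. Hence (\ref{main}) implies (\ref{V})--(\ref{eps}), and
for general $N$ the exponent $8/3$ is replaced by $2N^2/(N^2-1)$.

Casimir exponents have appeared in other problems. The $l(l+1)/2$ power law for
magnetic anisotropy \cite{Zener} is of this type, and so is the three-loop
result for the anomalous dimensions of operators without derivatives in sigma
models near two dimensions \cite{HW}. Here one has to treat the
four-dimensional thermal theory, including its higher vertices and the
operators with derivatives.

The derivation is made order by order in the chiral effective theory and rests
on its two usual assumptions. First, up to exponentially small terms the heat
bath is described by the field $U=\exp(i\phi^a\lambda^a)$,
${\rm tr}\,\lambda^a\lambda^b=2\delta^{ab}$, with the Euclidean Lagrangian
\cite{GL,Weinberg}
\begin{equation}
{\cal L}=\frac{F_\pi^2}{2}\,\gamma_{ab}(\phi)\,
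\partial_\mu\phi^a\partial_\mu\phi^b+\ldots,\qquad
\gamma_{ab}=\delta_{ab}-\frac13f^{eca}f^{edb}\phi^c\phi^d+O(\phi^4).
\label{L}
\end{equation}
The metric $\gamma_{ab}$ is even in $\phi$. The omitted vertices, including the
Wess--Zumino term, have at least four derivatives and, in the standard basis,
at least four pion legs.

Second, at pion momenta small compared with $Q$ and with the hadronic scale,
$X$ is represented by the most general series of local operators with the same
chiral transformation law,
\begin{equation}
X=\sum_i a_i(q)\,O_i(U,\partial U,\ldots).
\label{match}
\end{equation}
(For twist-two operators such a representation was used in \cite{AS}.) The
coefficients $a_i$ carry the Lorentz and spinor indices and do not depend on
$T$. They include everything through which $q$ flows, pion lines as well. Since
$q$ is Euclidean and nonzero, these lines are off shell and can be expanded in
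the soft momenta. The values of the $a_i$ will not be needed, and $Q$ need not
be in the perturbative region.

Use dimensional regularization. The free propagator of one component of $\phi$
is $D=D_0+D_T$, where $D_0$ is the vacuum part and $D_T$ is even and smooth
near $x=0$. Tadpoles of $D_0$ vanish. The thermal ones are, at $d=4$,
\begin{equation}
g=D_T(0)=\frac{T^2}{12F_\pi^2},\qquad
h_{\alpha\beta}=-\partial_\alpha\partial_\beta D_T(0)
=\frac{\pi^2T^4}{90F_\pi^2}\,{\rm diag}(1,1,1,-3),
\label{gh}
\end{equation}
and $h_{\alpha\alpha}=0$ for any $d$. A graph for $\langle O_i\rangle_T$ with
$L$ loops is of order $T^\kappa$, where
\begin{equation}
\kappa=j+2L+\sum_v(d_v-2).
\label{count}
\end{equation}
Here $j$ is the number of derivatives in $O_i$ and $d_v$ is their number in the
vertex $v$. The rotation $x\to-x$ preserves both the action and the thermal
boundary condition, so the averages with odd $j$ vanish. For $j>0$ at least one
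loop is needed, so $j\ge6$ gives $O(T^8)$. There remain the cases $j=0,2,4$.

Consider first $j=0$. By the Peter--Weyl theorem the only flavour singlet
function of $U$ in $(r,\bar r)$ is, up to a factor, the character
\begin{equation}
\chi_r(\phi)=\frac1{\dim r}\,{\rm tr}\,\exp(2i\phi^at^a).
\label{chi}
\end{equation}
Its average is determined by the connected averages
$K_n=\langle\phi^{a_1}(0)\ldots\phi^{a_n}(0)\rangle_{\rm conn}$ in the
interacting theory. Flavour symmetry gives $K_1=0$ and
$K_2=s\,\delta^{a_1a_2}$, with $s=g+O(T^4)$. A graph for $K_n$ has $L\ge n-1$,
hence $K_n=O(T^8)$ for $n\ge5$. A graph for $K_3$ needs a vertex with an odd
number of legs. Such a vertex has at least five legs and four derivatives. Then
$L\ge3$, and $K_3=O(T^8)$ by (\ref{count}).

In order $T^6$ there is one graph for $K_4$, in which all four legs of the
quartic vertex of (\ref{L}) go to the origin. Since $K_4$ is a symmetric
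tensor, it suffices to contract it with four copies of an arbitrary vector
$e^a$. This replaces $\phi^a(x)$ in the vertex by $e^aD(x)$. But the vertex is
proportional to $(f^{abc}\phi^b\partial_\mu\phi^c)^2$, which vanishes under
this substitution. Thus $K_4=O(T^8)$ as well. Through order $T^6$ the variable
$\phi^a(0)$ is therefore Gaussian, and all interactions enter only through its
variance $s$.

The average of (\ref{chi}) now follows from Wick's theorem. Write $c=c_r$ and
use
\[
t^at^bt^a=(c-N/2)\,t^b,\qquad f^{abd}t^bt^d=\frac{iN}{2}\,t^a .
\]
Of the three pairings of four generators, two give $c^2$ and one gives
$c(c-N/2)$. Of the fifteen pairings of six generators, five have no crossing
and give $c^3$, six have one crossing and give $c^2(c-N/2)$, and three have two
crossings and give $c(c-N/2)^2$. In the last pairing commute the third and
fourth factors:
\[
t^at^bt^et^at^bt^e=c(c-N/2)^2+i(c-N/2)f^{ead}t^at^dt^e=c(c-N/2)(c-N).
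\]
Therefore, up to $O(T^8)$,
\begin{gather*}
\langle(\phi^at^a)^2\rangle_T=cs,\qquad
\langle(\phi^at^a)^4\rangle_T=\Bigl(3c^2-\frac N2c\Bigr)s^2,\\
\langle(\phi^at^a)^6\rangle_T
=\Bigl(15c^3-\frac{15N}2c^2+\frac{5N^2}4c\Bigr)s^3 .
\end{gather*}
These enter (\ref{chi}) with the coefficients $-2$, $2/3$ and $-4/45$, and
\begin{align}
\langle\chi_r\rangle_T&=1-2cs+\Bigl(2c^2-\frac N3c\Bigr)s^2
-\Bigl(\frac43c^3-\frac{2N}3c^2+\frac{N^2}9c\Bigr)s^3+O(T^8)\nonumber\\
&=e^{-2c_r\tau}+O(T^8),\qquad
\tau=s+\frac N6s^2+\frac{N^2}{18}s^3 .
\label{exp}
\end{align}
(The same group algebra underlies the exponentiation of Wilson loops
\cite{GFT}.) The quantity $\tau$ does not depend on $r$.

Next take $j=2$. The general operator is
\[
B_{ab}(\phi)\,\partial_\alpha\phi^a\partial_\beta\phi^b
+b_a(\phi)\,\nabla_\alpha\partial_\beta\phi^a ,
\]
where $\nabla$ is the covariant derivative of the metric $\gamma_{ab}$. Chiral
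transformations are isometries of this metric, so $B_{ab}$ and $b_a$ are tensor
fields, each in the multiplet of $X$. The second term differs from
$-(\nabla_ab_b)\,\partial_\alpha\phi^a\partial_\beta\phi^b$ by a total
derivative. Total derivatives contribute neither to thermal averages nor to
forward amplitudes, and we may put $b_a=0$.

By (\ref{count}) three graphs are needed. The one-loop graph gives
$h_{\alpha\beta}B_{aa}(0)$. The graph with four legs at the operator gives
$\frac12g\,h_{\alpha\beta}\,\partial_e\partial_eB_{aa}(0)$, where
$\partial_e=\partial/\partial\phi^e$. The third graph is the one-loop graph
with a self-energy insertion. Since $h_{\mu\mu}=0$ and
$\partial_\mu D_T(0)=0$, only the two undifferentiated fields of the quartic
vertex can be contracted with each other. This multiplies the kinetic term by
$1-Ng/3$ and the propagator by $1+Ng/3$. The sum is
\begin{equation}
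\langle B_{ab}\,\partial_\alpha\phi^a\partial_\beta\phi^b\rangle_T
=h_{\alpha\beta}\Bigl[\Bigl(1+\frac{Ng}3\Bigr)B_{aa}
+\frac g2\,\partial_e\partial_eB_{aa}\Bigr]_{\phi=0}+O(T^8).
\label{B1}
\end{equation}
Introduce the trace $w=\gamma^{ab}B_{ab}$. From (\ref{L}),
$\partial_e\partial_e\gamma^{ab}(0)=(2N/3)\,\delta^{ab}$, so the bracket in
(\ref{B1}) equals $w+\frac12g\,\partial_e\partial_ew$. The metric is invariant,
hence $w$ is a flavour singlet function in $(r,\bar r)$. It follows that
$w=w(0)\chi_r$ and $\partial_e\partial_ew(0)=-4c_rw(0)$. We obtain
\begin{equation}
\langle B_{ab}\,\partial_\alpha\phi^a\partial_\beta\phi^b\rangle_T
=(1-2c_rg)\,h_{\alpha\beta}B_{aa}(0)+O(T^8).
\label{B2}
\end{equation}
A multiplet may contain several independent operators with two derivatives.
Equation (\ref{B2}) shows that, to the required accuracy, the one-loop value of
each is multiplied by the same factor $e^{-2c_r\tau}$ as in (\ref{exp}).

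For $j=4$ only the one-loop graph is needed. It is already of order $T^6$, and
multiplying it by $e^{-2c_r\tau}$ changes it by $O(T^8)$. Let $a_0$ be the
coefficient of $\chi_r$ in (\ref{match}), and let $Y$ be the sum of the
one-loop contributions with $j=2$ and $j=4$. The three cases together give
\begin{equation}
\langle X\rangle_T=e^{-2c_r\tau}\,(a_0+Y)+O(T^8).
\label{sum}
\end{equation}

It remains to express $a_0$, $Y$ and $\tau$ through observables. At $T=0$ the
loop integrals for $\langle O_i\rangle_0$ have no scale and vanish. The same is
true for the forward one-pion matrix elements, where the only invariant is
$k^2=0$. Thus $a_0=\langle X\rangle_0$, and $M_X(k)$ is given by the part of
(\ref{match}) quadratic in $\phi$. The operators with $j$ derivatives give the
term of degree $j$ in $k$, and odd degrees cancel in the flavour sum. Closing
the two legs with $D_T$ amounts to integration with $d\Gamma$. Therefore
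$Y=\Delta_X+O(T^8)$.

Finally apply (\ref{sum}) to $X=\bar qq$. For a local Lorentz scalar $M_X$ does
not depend on $k$, so $Y=0$ and
\begin{equation}
\xi=e^{-2c_F\tau}+O(T^8).
\label{xi}
\end{equation}
Elimination of $\tau$ between (\ref{sum}) and (\ref{xi}) proves (\ref{main}).
All steps hold for the bare quantities at $d\ne4$. The final relation contains
only renormalized matrix elements, so the limit $d\to4$ adds no terms. As a
check, the self-energy found above gives $s=g+Ng^2/3+O(T^6)$ and
$\tau=g+Ng^2/2+O(T^6)$. For $N=2$ eq.~(\ref{xi}) then reproduces the $T^2$ and
$T^4$ terms of (\ref{GL}).

The quantities $\Delta^J$ in (\ref{V}), (\ref{A}) can be written through the
pion structure functions $F^J_{1,2}(x,Q^2)$, averaged over the three pion
charges and including the elastic term. Following \cite{EI95}, put
\[
\tfrac13M_{\mu\nu}=\Bigl(-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2}\Bigr){\cal T}_1
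+\hat k_\mu\hat k_\nu{\cal T}_2,\qquad \hat k=k-q\,\frac{kq}{q^2}.
\]
With $z=2kq/Q^2$ the dispersion relations used there read
\[
{\cal T}_1(z)-{\cal T}_1(0)=4z^2\int_0^1\frac{xF_1\,dx}{1-x^2z^2},\qquad
{\cal T}_2(z)=\frac8{Q^2}\int_0^1\frac{F_2\,dx}{1-x^2z^2}.
\]
For example, at ${\bf q}=0$ one has $z^2=-4k_0^2/Q^2$. Using
$\int d\Gamma\,k_0^2=\pi^2T^4/60$ and $\int d\Gamma\,k_0^4=2\pi^4T^6/63$, we
find for the spatial components
\begin{gather}
\Delta^J_{ij}=\delta_{ij}\Bigl[-\frac{2\pi^2}{15}\,\mu^J_2\,\frac{T^4}{Q^2}
+\frac{64\pi^4}{63}\,\mu^J_4\,\frac{T^6}{Q^4}\Bigr]+O(T^8),\label{mom}\\
\mu_n^J=\int_0^1x^{n-2}\,(6xF^J_1-F^J_2)\,dx .\nonumber
\end{gather}
The first term is that of \cite{EI95}. Equations (\ref{V}), (\ref{A}),
(\ref{eps3}) and (\ref{mom}) give the whole $T^6$ term of both correlators. No
two-pion or three-pion matrix element is needed as input.

For $T\ll Q\ll4\pi F_\pi$ the result can be tested without the representation
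(\ref{match}), because the currents themselves are known. The same calculation
shows that the error in (\ref{main}) is really of order $T^8$. Take $N=2$ and
$U=\sigma+i\varphi^a\lambda^a$, with $\sigma=(1-\varphi^a\varphi^a)^{1/2}$. In
the transverse parts of the correlators gradients may be dropped from the
currents. In the lowest nonvanishing order
\begin{align*}
V^3_\mu&=F_\pi^2(\varphi^1\partial_\mu\varphi^2-\varphi^2\partial_\mu\varphi^1)
\simeq2F_\pi^2\,\varphi^1\partial_\mu\varphi^2,\\
A^3_\mu&=F_\pi^2(\sigma\,\partial_\mu\varphi^3-\varphi^3\partial_\mu\sigma)
\simeq-F_\pi^2\,[(\varphi^1)^2+(\varphi^2)^2]\,\partial_\mu\varphi^3 .
\end{align*}
In Euclidean coordinate space this gives
\begin{equation}
C^V_{\mu\nu}\simeq-4F_\pi^4\,D\,\partial_\mu\partial_\nu D,\qquad
C^A_{\mu\nu}\simeq-4F_\pi^4\,D^2\,\partial_\mu\partial_\nu D .
\label{loops}
\end{equation}
These are the terms of order $F_\pi^0$ and $F_\pi^{-2}$ respectively, apart
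from contact terms, which are at most of order $T^4$. The second is the
two-loop integral which appears in Toublan's calculation \cite{Toublan}.

The expansion at $Q\gg T$ is governed by the singularity at $x=0$, so the terms
without $D_0$ do not contribute. The terms linear in $D_T$ are the one-pion
contributions. In particular,
$\Delta^V_{\mu\nu}\simeq-8F_\pi^4D_0\,\partial_\mu\partial_\nu D_T$. The part
of $C^A$ quadratic in $D_T$ is, again up to gradients,
\begin{multline}
-4F_\pi^4D_0\,[\,4D_T\,\partial_\mu\partial_\nu D_T
+2\,\partial_\mu D_T\,\partial_\nu D_T\,]\\
=2g\,\Delta^V_{\mu\nu}
-8F_\pi^4D_0\,[\,(xhx)\,h_{\mu\nu}+(hx)_\mu(hx)_\nu\,]+O(T^{10}),
\label{test}
\end{multline}
where $D_T=g-\frac12xhx+\ldots$ was used. Since $2g=\varepsilon$, the first
term is the admixture $\varepsilon\Delta^V$ required by (\ref{A}). The second
term is absent from (\ref{A}). The Fourier transform of $x_\alpha x_\beta D_0$
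is $(2\delta_{\alpha\beta}/Q^4-8q_\alpha q_\beta/Q^6)/F_\pi^2$. Hence at
${\bf q}=0$ and in order $F_\pi^{-2}$ the remainder in (\ref{A}) begins with
\begin{equation}
\delta C^A_{ij}=-\frac{52\pi^4}{2025}\,\frac{T^8}{F_\pi^2Q^4}\,\delta_{ij}.
\label{T8}
\end{equation}
So $T^6$ is the last order in which (\ref{main}) holds in general.

The other correlator discussed in \cite{Mallik,Ioffe} is that of the nucleon
current $\eta$ \cite{Ioffe81},
$\Pi(q,T)=i\int d^4x\,e^{iqx}\langle{\rm T}\{\eta(x)\bar\eta(0)\}\rangle_T$.
The two chiral components of $\eta$ are doublets of $SU(2)_L$ and $SU(2)_R$.
The isoscalar part of $\eta\bar\eta$ which anticommutes with $\gamma_5$ is
therefore a chiral singlet. The part which commutes with $\gamma_5$ has
$c_r=c_F$. By (\ref{main}) these parts acquire the factors $1$ and $\xi$:
\begin{equation}
\Pi(q,T)=\frac{1+\xi}2\,\tilde\Pi-\frac{1-\xi}2\,\gamma_5\tilde\Pi\gamma_5
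+O(T^8),\qquad \tilde\Pi=\Pi(q,0)+\Delta^\eta .
\label{N}
\end{equation}
This extends the parity mixing of \cite{EI93,Koike} from order $T^2$ to order
$T^6$.

The terms with the $\rho\omega\pi$ coupling and with $g_A^2$, found in
\cite{Mallik,LS}, come from forward scattering on one pion. They are contained
in $\Delta^V$ and $\Delta^\eta$, and at Euclidean $q$ they begin in order
$T^4$. Equations (\ref{A}) and (\ref{N}) show that in order $T^6$ they pass
into the channel of opposite parity with the same coefficient as the vacuum
terms. Near a narrow pole, where $|q^2-m^2|\sim mT$, the expansion
(\ref{match}) does not apply, and nothing is claimed here about that region.

For local Lorentz scalars $\Delta_X=0$, and (\ref{main}) is a pure power law.
Thus the ratio of the mixed condensate
$\langle\bar q\sigma_{\mu\nu}G_{\mu\nu}q\rangle_T$ to
$\langle\bar qq\rangle_T$ is constant through order $T^6$. The four-quark
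condensate which distinguishes $C^V$ from $C^A$, found in order $T^2$ in
\cite{Eletsky}, is proportional to $\xi^{8/3}$ through order $T^6$.
Factorization would give $\xi^2$.

A part of the result survives at nonzero, equal quark masses. Count $m_\pi$
and $T$ as quantities of order $p\ll Q$. Then
\begin{equation}
\langle X\rangle_T=\xi^{\,c_r/c_F}\Bigl\{\langle X\rangle_0+\int d\Gamma\,
\Bigl[M_X(k)-\frac{c_r}{c_F}\,
\frac{\langle X\rangle_0}{\langle\bar qq\rangle_0}\,M_{\bar qq}\Bigr]\Bigr\}
+O(p^6),
\label{mass}
\end{equation}
where all quantities, including $k_0$ in $d\Gamma$, refer to the massive
theory. This fixes all two-pion terms of order $p^4$ for any ratio $m_\pi/T$.

To derive (\ref{mass}), note that $K_n=O(p^6)$ for $n\ge3$ by power counting
alone. So (\ref{exp}) holds up to $O(p^6)$, with $\tau=g+O(p^4)$, where $g$ is
now the full massive tadpole. Through order $p^4$ the other terms of
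(\ref{match}) give constants of order $m_\pi^2$ and $m_\pi^4$, and one-loop
graphs of operators with two derivatives or with one factor $m_\pi^2$.
Consequently $e^{2c_r\tau}\langle X\rangle_T$ is, up to $O(p^6)$, a constant
plus a term of order $p^4$ which is linear in the Bose distribution. The same
holds for $\bar qq$. It then holds also for
$\xi^{-c_r/c_F}\langle X\rangle_T$, from which $\tau$ cancels. But the part of
any thermal average $\langle X\rangle_T$ linear in the Bose distribution is
$\int d\Gamma\,M_X$. Expanding $\xi^{-c_r/c_F}\langle X\rangle_T$ to first
order in the distribution gives the expression in braces, which proves
(\ref{mass}).

\end{document}
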